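\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ce}{\mathcal{E}}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\begin{center}
{\large\bf A short proof of the scaling law of a differential equation\\
for linear programming}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the rate at which the Faybusovich flow converges to the solution of
a linear programming problem with independent Gaussian data. Ben-Hur, Feinberg,
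Fishman and Siegelmann found, by methods of Random Matrix Theory, that for large
problems the distribution of this rate is an explicit function of one scaling
variable. We give a short and self-contained proof of their theorem, based on
two symmetries of the ensemble. Reflections remove the condition that the
problem has a solution. Rotations turn the cost axis into one more Gaussian
vector, so that the rates become ratios of Gaussian variables at every problem
size. The theorem then follows from the law of large numbers and a single
one-dimensional integral. As a supplement, we bound the relative error of the
scaling formula at finite size, uniformly in the rate.
\end{abstract}

\section{Introduction}

A differential equation can serve as an algorithm. The data of a problem fix the
vector field, and the answer is read from the fixed point that attracts the
trajectory. Flows of this kind are known for sorting, for matrix diagonalization
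and for linear programming (LP) \cite{brockett,faybusovich,helmke}. When such a
flow is realized by an analog device, the natural measure of complexity is the
time needed to come close to the fixed point \cite{BSF}. For real inputs this
time has no worst case bound. One therefore draws the inputs at random, as has
long been done for the simplex and interior point methods
\cite{smale,shamir,todd,ye}.

Ben-Hur, Feinberg, Fishman and Siegelmann \cite{BFFS} carried out this program
for the flow of Faybusovich \cite{faybusovich}. They considered LP problems with
$n$ variables, $m$ constraints and independent $N(0,\sigma^2)$ data. Their main
result, Theorem 4.1 of \cite{BFFS}, concerns the convergence rate
$\Delta_{\min}$. It states that as $n,m\to\infty$ with $0<m/n<1$ fixed,
\begin{equation}\label{law}
\cp(\Delta_{\min}>\Delta\mid\mbox{bounded optimal solution})\simeq
e^{x_\Delta^2}\erfc(x_\Delta),
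\end{equation}
where $\erfc(s)=\frac{2}{\sqrt\pi}\int_s^\infty e^{-t^2}dt$ and the scaling
variable is
\begin{equation}\label{scaling}
x_\Delta=\eta\Delta,\qquad
\eta=\frac{1}{\sqrt\pi}\left(\frac nm-1\right)\frac{\sqrt m}{\sigma}
=\frac{n-m}{\sigma\sqrt{\pi m}}\,.
\end{equation}

The derivation in \cite{BFFS} first passes, in three lemmas, to a fixed basis. A
Fourier integration then expresses the answer through the density of an
auxiliary variable $u$, which involves the inverse of a Gaussian matrix. The
hard step is to find that density. Its moments are written as integrals over
singular values, these are evaluated at the saddle point of a Dyson gas, and the
density is reconstructed from the moments. The later papers
\cite{letter,AFF} quote (\ref{law}) and study it numerically, and we know of no
other published proof. The Dyson gas can be bypassed with Feinberg's exact
density for the solution of a Gaussian linear system \cite{feinberg}, which
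extends a theorem of Girko \cite{girko}. That route keeps the first two stages,
and replaces the third by a change of variables in a matrix integral, a radial
integration and the asymptotics of the resulting density.

In this paper we show that the density of $u$ is not needed at all. Append to
each column of the constraint matrix its cost. A convergence rate is then the
distance from a non-basic column to the hyperplane spanned by the basic ones,
measured along the cost axis. The ensemble has no preferred direction, so we may
measure this distance along an independent Gaussian vector instead. The rates
thereby become ratios of Gaussian variables, and (\ref{law}) is the distribution
of an exponential variable divided by the modulus of a Gaussian one.

The tools we use are not new. Reflection of signs is a classical device for
random LP problems \cite{adler,shamir}. It is applied to the basic columns in
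\cite{BFFS}. Cheung and Cucker \cite{CC} apply it to all columns in their study
of a condition number, and our Lemma \ref{lemma-reflection} is their argument,
used for a different quantity. The rates were already seen in \cite{BFFS} to be
Gaussian once the basic columns are given. Projection on the normal of a random
hyperplane (see e.g.\ \cite{taovu}) and the exchange of a fixed direction for a
Gaussian vector (see e.g.\ \cite{SST}) are familiar from work on inverses of
random matrices. What we add is the use of this exchange on the cost axis (Lemma
\ref{lemma-rotation}), the short proof that results, and an error bound.

Section 2 recalls the flow and its convergence rates. Section 3 defines the
ensemble and removes the conditioning. In Section 4 we compute the distribution
of the rates and prove (\ref{law}), which is stated there as Theorem
\ref{main}. The proof is complete at that point. Section 5 treats
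high-probability and finite-size behavior, and Section 6 contains a discussion.
The finite-size bound is proved in Appendix A.

\section{The flow and its convergence rates}

Let $1\le m<n$ and $k=n-m$. We consider the problem
\begin{equation}\label{LP}
\max\{c^Tx:\ x\in\R^n,\ Ax=b,\ x\ge0\},
\end{equation}
where $A$ is an $m\times n$ matrix with columns $a_1,\dots,a_n$. Partition
$\{1,\dots,n\}$ into a {\em basic set} $\cb$ of size $m$ and a {\em non-basic
set} $\cn$. If the submatrix $A_\cb$ is invertible, let $w\in\R^m$ be the
solution of
\begin{equation}\label{w}
w^Ta_j=c_j\qquad(j\in\cb),
\end{equation}
and associate with the partition the $n$ numbers
\begin{equation}\label{numbers}
x^*_j=(A_\cb^{-1}b)_j\quad(j\in\cb),\qquad\qquad
\Delta_p=w^Ta_p-c_p\quad(p\in\cn).
\end{equation}
Setting $x^*_\cn=0$ gives the {\em basic solution} $x^*$ of $Ax=b$. We call an
instance {\em generic} if, for every partition, $A_\cb$ is invertible and none
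of the numbers (\ref{numbers}) is zero.

We take one fact from the theory of LP: if $A$ has rank $m$ and (\ref{LP}) has a
bounded optimal solution, then some basic solution is feasible and optimal
\cite[Chapter 2]{BT}. It yields the usual optimality test.

\begin{lemma}\label{lemma-optimal}
A generic instance has a bounded optimal solution if and only if there is a
partition for which all the numbers (\ref{numbers}) are positive. This partition
is unique, and its basic solution is the only optimal solution.
\end{lemma}

\begin{proof}
Every solution of $Ax=b$ satisfies
$c^Tx=w^Tb-\sum_{p\in\cn}\Delta_px_p$. If the numbers (\ref{numbers}) are
positive, then $x^*$ is therefore the only maximizer, and $\cb$ is determined as
its support. Conversely, let $x^*$ be an optimal basic solution. By genericity
$x^*_\cb>0$, so any one $x_p$, $p\in\cn$, can be raised slightly, with $x_\cb$
adjusted, without losing feasibility. Hence $\Delta_p\ge0$, and by genericity
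$\Delta_p>0$.
\end{proof}

We call this partition {\em optimal}, and define the {\em convergence rate} as
in \cite{BFFS}:
\begin{equation}\label{deltamin}
\Delta_{\min}=\min_{p\in\cn}\Delta_p,\quad\mbox{computed for the optimal
partition.}
\end{equation}

\begin{remark}
The name comes from the Faybusovich flow
\begin{equation}\label{flow}
\frac{dx}{dt}=\left[X-XA^T(AXA^T)^{-1}AX\right]c,\qquad
X=\mbox{Diag}(x_1,\dots,x_n),
\end{equation}
which carries interior feasible points to the optimal vertex $x^*$
\cite{faybusovich}. At $x^*$ the vector $(AXA^T)^{-1}AXc$ equals $w$, so
$\dot x_p/x_p\to-\Delta_p$ for $p\in\cn$. The time needed to come within
$\epsilon$ of $x^*$ is thus asymptotic to $|\log\epsilon|/\Delta_{\min}$ as
$\epsilon\to0$. Only the definition (\ref{deltamin}) is used below.
\end{remark}

\section{The probabilistic model}

Let the entries of $(A,b,c)$ be independent $N(0,\sigma^2)$ variables, and let
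$\cs$ be the event that (\ref{LP}) has a bounded optimal solution. The instance
is generic with probability one, because $\det A_\cb$ and its products with the
numbers (\ref{numbers}) are nonzero polynomials in the data.

From now on $\Delta_1,\dots,\Delta_k$ refer to the {\em fixed} partition
$\cn=\{1,\dots,k\}$, $\cb=\{k+1,\dots,n\}$, whether or not it is optimal. The
next lemma says that conditioning on $\cs$ amounts to taking absolute values.

\begin{lemma}\label{lemma-reflection}
For every $\Delta\ge0$,
\[
\cp(\Delta_{\min}>\Delta\mid\cs)=
\cp\Bigl(\min_{1\le p\le k}|\Delta_p|>\Delta\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\ce$ be the event on the right. The reflection
$(a_j,c_j)\mapsto(-a_j,-c_j)$ of a single column preserves the ensemble, and by
(\ref{w}) it leaves $w$ unchanged. It therefore reverses the sign of the number
with index $j$ in (\ref{numbers}) and fixes the other $n-1$ numbers. Thus the
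$2^n$ sign patterns of (\ref{numbers}) split $\ce$ into equally probable parts.
By Lemma \ref{lemma-optimal}, the part with all signs positive is the event that
the fixed partition is optimal and $\Delta_{\min}>\Delta$.

Permuting the columns shows that the corresponding event has the same
probability for each of the $\binom nm$ partitions. By Lemma
\ref{lemma-optimal} these events are disjoint, and
\[
\cp(\cs\mbox{ and }\Delta_{\min}>\Delta)=\binom nm2^{-n}\,\cp(\ce).
\]
For $\Delta=0$ this reads $\cp(\cs)=\binom nm2^{-n}$. Dividing gives the result.
\end{proof}

\section{Computing the distribution of $\Delta_{\min}$}

Let $g_0,\dots,g_m$ and $\xi_1,\dots,\xi_k$ be independent $N(0,1)$ variables.
We write $g=(g_0,\dots,g_m)$, and $\|\cdot\|$ for the Euclidean norm.

\begin{lemma}\label{lemma-rotation}
The vector $(\Delta_1,\dots,\Delta_k)$ has the same distribution as
\[
\sigma\,\frac{\|g\|}{g_0}\,(\xi_1,\dots,\xi_k).
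\]
\end{lemma}

\begin{proof}
The extended columns $v_j=(a_j,c_j)$ are independent $N(0,\sigma^2I)$ vectors in
$\R^{m+1}$. The $m$ basic ones span a hyperplane, and by (\ref{w}) the vector
$\nu=(w,-1)/\|(w,-1)\|$ is a unit normal to it. With $\theta=(0,\dots,0,-1)$,
equation (\ref{numbers}) becomes
\begin{equation}\label{ratio}
\Delta_p=\frac{\langle\nu,v_p\rangle}{\langle\nu,\theta\rangle}\,,
\qquad p=1,\dots,k.
\end{equation}
These ratios do not depend on the sign of the normal, and they are unchanged
when one orthogonal map is applied to all of $\theta,v_1,\dots,v_n$. Such a map
preserves the distribution of $(v_1,\dots,v_n)$. Hence the joint distribution of
the ratios is the same for every unit vector $\theta$, and so also for a random
unit vector independent of the $v_j$.

Take $\theta=h/\|h\|$, where $h$ is an independent $N(0,I)$ vector in
$\R^{m+1}$. The ratios become
\[
\frac{\|h\|}{\langle\nu,h\rangle}\,\langle\nu,v_p\rangle,\qquad p=1,\dots,k.
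\]
Now condition on the basic columns, which fixes $\nu$. The coordinates of $h$ in
an orthonormal basis that begins with $\nu$, together with the $k$ numbers
$\langle\nu,v_p\rangle/\sigma$, are then independent $N(0,1)$ variables. Calling
them $g_0,\dots,g_m$ and $\xi_1,\dots,\xi_k$ gives the stated distribution,
whatever the basic columns are.
\end{proof}

We can now prove the theorem of \cite{BFFS}. The ratio $m/n$ need not be held
fixed.

\begin{theorem}\label{main}
Let the data of (\ref{LP}) be independent $N(0,\sigma^2)$ variables, let
$\Delta_{\min}$ be the convergence rate (\ref{deltamin}) of the flow
(\ref{flow}), and let $x_\Delta$ be given by (\ref{scaling}). If $m\to\infty$
and $n-m\to\infty$, and in particular if $n,m\to\infty$ with $0<m/n<1$ fixed,
then
\[
\sup_{\Delta\ge0}\left|\,
\cp(\Delta_{\min}>\Delta\mid\mbox{\rm bounded optimal solution})
-e^{x_\Delta^2}\erfc(x_\Delta)\right|\longrightarrow0 .
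\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma-reflection} and \ref{lemma-rotation} and by
(\ref{scaling}), the distribution of $\eta\Delta_{\min}$ given $\cs$ is that of
$Y/Z$, where
\begin{equation}\label{YZ}
Y=k\sqrt{\frac2\pi}\,\min_{1\le p\le k}|\xi_p|\qquad\mbox{and}\qquad
Z=\sqrt{2m}\,\frac{|g_0|}{\|g\|}
\end{equation}
are independent. The density of $\sqrt{2/\pi}\,|\xi_1|$ tends to $1$ at the
origin, so for fixed $y\ge0$
\[
\cp(Y>y)=\bigl(1-y/k+o(1/k)\bigr)^k\longrightarrow e^{-y}.
\]
By the law of large numbers $\|g\|^2/m\to1$ in probability, so $Z$ converges in
distribution to $\sqrt2\,|g_0|$, which is almost surely positive. Hence $Y/Z$
converges in distribution to $W/(\sqrt2\,|g_0|)$, where $W$ is an exponential
variable of mean one, independent of $g_0$. For $s\ge0$, the probability that
this limit exceeds $s$ is
\begin{equation}\label{G}
G(s)\equiv\E\,e^{-\sqrt2\,s|g_0|}
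=\frac2{\sqrt\pi}\int_0^\infty e^{-t^2-2st}\,dt=e^{s^2}\erfc(s).
\end{equation}
Distribution functions that converge to a continuous distribution function
converge uniformly. Putting $s=x_\Delta$ completes the proof.
\end{proof}

\begin{remark}
The auxiliary variable of \cite{BFFS} is $u=1/(1+\|w\|^2)$, the square of the
denominator in (\ref{ratio}). The proof of Lemma \ref{lemma-rotation} shows that
it is distributed as $g_0^2/\|g\|^2$, in agreement with \cite{feinberg}. The
outcome of the saddle point calculation in Appendices B and C of \cite{BFFS}
thus corresponds to replacing $\|g\|^2$ by $m$.
\end{remark}

\section{High-probability and finite-size behavior}

The high-probability bound of \cite{BFFS} on the inverse rate is an immediate
consequence of the theorem.

\begin{corollary}
Fix $\sigma$ and $0<m/n<1$, and let $\gamma(m)\to\infty$ arbitrarily slowly.
Then
\[
\cp\bigl(1/\Delta_{\min}<\gamma(m)\sqrt m\ \big|\ \cs\bigr)\longrightarrow1 .
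\]
\end{corollary}

\begin{proof}
For $\Delta=1/(\gamma(m)\sqrt m)$ we have $x_\Delta\to0$, and so
$G(x_\Delta)\to1$.
\end{proof}

The representation (\ref{YZ}) is exact at every size. It can therefore also be
used to control the {\em relative} error in (\ref{law}), even far in the tail,
where both sides are small.

\begin{proposition}\label{prop-finite}
For all $m\ge2$, $n-m\ge2$ and $\Delta\ge0$,
\[
\left(1-\frac{\pi}{2(n-m)}\right)\sqrt{1-\frac1m}\ \le\
\frac{\cp(\Delta_{\min}>\Delta\mid\cs)}{e^{x_\Delta^2}\erfc(x_\Delta)}
\ \le\ \sqrt{1+\frac1m}\,.
\]
\end{proposition}

The proof is given in Appendix A. For $m=20$ and $n=40$ the ratio lies between
$0.89$ and $1.03$ for every $\Delta$. This is consistent with the good agreement
found numerically in \cite{BFFS} already at that size.

\section{Summary and discussion}

We have derived the scaling law for the convergence rate of the Faybusovich flow
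from the invariance of the Gaussian ensemble under reflections and rotations,
without evaluating any integral over matrices. The proof also explains the form
of the scaling variable (\ref{scaling}). The factor $n-m$ comes from taking the
least of $n-m$ independent distances to a hyperplane. The factor $\sqrt m$ is
the length of a Gaussian vector in $\R^{m+1}$. The slowly decaying tail of the
distribution is due to the common denominator $g_0$, which is small when the
hyperplane is nearly parallel to the cost axis.

Lemma \ref{lemma-reflection} holds for independent, identically distributed data
with any even density, whereas Lemma \ref{lemma-rotation} needs rotational
invariance. Our argument therefore does not settle the universality conjectured
in \cite{letter,AFF}. Nor does it address the scaling of the barrier and of the
non-asymptotic computation time, which \cite{BFFS} conjectures on numerical
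grounds.

\appendix

\section{The finite-size bound}

Here we prove Proposition \ref{prop-finite}. Nothing in this appendix is needed
for Theorem \ref{main}. The case $\Delta=0$ is trivial, so let $s=x_\Delta>0$.
By (\ref{YZ}) the probability in question is $\cp(Y>sZ)$. We compare both it and
$G(s)$ with
\[
L(s)=\E\,e^{-sZ}.
\]
The variable $Z^2/(2m)=g_0^2/\|g\|^2$ has the beta distribution with parameters
$1/2$ and $m/2$. So $Z$ has a density $f(z)$ proportional to
$(1-z^2/(2m))^{(m-2)/2}$ for $0<z<\sqrt{2m}$, and zero beyond. Since $m\ge2$,
this density is non-increasing on $(0,\infty)$.

\medskip\noindent{\em Comparison of $\cp(Y>sZ)$ with $L(s)$.}
For $t\ge0$ we have
\[
e^{-t^2-2t/\sqrt\pi}\le\erfc(t)\le e^{-2t/\sqrt\pi}.
\]
The lower bound is Jensen's inequality applied to (\ref{G}), with
$\E|g_0|=\sqrt{2/\pi}$. The upper bound follows by integrating
$(\log\erfc)'=-2/(\sqrt\pi\,G)\le-2/\sqrt\pi$. Since
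$\cp(Y>y)=\bigl[\erfc\bigl(\sqrt\pi\,y/(2k)\bigr)\bigr]^k$, we obtain
\begin{equation}\label{Ybounds}
\left(1-\frac{\pi y^2}{4k}\right)e^{-y}\le\cp(Y>y)\le e^{-y},\qquad y\ge0.
\end{equation}
Because $f$ is non-increasing, $(2-y^2)f(y/s)\ge(2-y^2)f(\sqrt2/s)$ for all
$y>0$. Hence
\[
\E\bigl[(2-s^2Z^2)e^{-sZ}\bigr]
=\frac1s\int_0^\infty(2-y^2)e^{-y}f(y/s)\,dy
\ge\frac{f(\sqrt2/s)}{s}\int_0^\infty(2-y^2)e^{-y}\,dy=0,
\]
that is, $\E[s^2Z^2e^{-sZ}]\le2L(s)$. Putting $y=sZ$ in (\ref{Ybounds}) and
averaging over $Z$ gives
\begin{equation}\label{first}
\left(1-\frac\pi{2k}\right)L(s)\le\cp(Y>sZ)\le L(s).
\end{equation}

\medskip\noindent{\em Comparison of $G(s)$ with $L(s)$.}
Let $R=\|g\|/\sqrt m$. The length and the direction of $g$ are independent, so
$R$ is independent of $Z$. Since $RZ=\sqrt2\,|g_0|$, equation (\ref{G}) gives
$G(s)=\E\,L(sR)$. From the chi-square moments $\E\|g\|^2=m+1$ and
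$\E\|g\|^{-2}=1/(m-1)$, and the Cauchy--Schwarz inequality,
\[
\E R\le\lambda_1\equiv(1+1/m)^{1/2},\qquad
\E R^{-1}\le\lambda_2\equiv(1-1/m)^{-1/2}.
\]

The function $L$ is convex and decreasing. Let $F$ be the distribution function
of $Z$, which is concave on $[0,\infty)$, and let $W$ be an independent
exponential variable of mean one. Then
\[
\ell(t)\equiv L(1/t)=\cp(Z<tW)=\E\,F(tW)
\]
is concave and increasing, with $\ell(0+)=0$. Consequently
$\ell(\lambda t)\le\lambda\ell(t)$ for $\lambda\ge1$, or equivalently
$L(\lambda s)\ge L(s)/\lambda$. Jensen's inequality, applied once to $L$ and
once to $\ell$, now yields
\begin{equation}\label{second}
\frac{L(s)}{\lambda_1}\le L(\lambda_1s)\le\E\,L(sR)=G(s)
=\E\,\ell\Bigl(\frac1{sR}\Bigr)\le\ell\Bigl(\frac{\lambda_2}{s}\Bigr)
\le\lambda_2L(s).
\end{equation}
Since $1-\pi/(2k)>0$ for $k\ge2$, (\ref{first}) and (\ref{second}) together give
the proposition. \qed

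\end{document}
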